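\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setenumerate{label={\normalfont(\roman*)},itemsep=0em}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Sharp uniform regularity for ROT]{The sharp range of uniform regularity for polynomially regularised optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study quadratic optimal transport regularised by the $p$-th power of the density of the plan, for every $p\in(1,\infty)$. For marginals with $C^{0,\alpha}$-densities, $0<\alpha<1$, we prove that the transport-like map is bounded in the H\"older--Zygmund class of order $\alpha+\min\{1,\frac1{p-1}\}$. The bound holds locally on the regular set of the unregularised map and is uniform as the regularisation parameter tends to zero. The exponent is optimal in every dimension.

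In particular, the uniform interior Lipschitz estimate, which Gvalani and Koch proved for $p\le 2$, holds if and only if $(p-1)(1-\alpha)<1$. For $p\le2$ it improves to a uniform $C^{1,\alpha}$-estimate. The proof does not use convexity of the potentials, which is not available for $p>2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the regularised optimal transport problem
\begin{equation}\label{problem}\tag{ROT}
\min_{\pi\in\Pi(\lambda,\mu)}\int|x-y|^2\dd\pi+\e^2\int h_p\Big(\frac{\mathrm d\pi}{\mathrm dP}\Big)\dd P,\qquad h_p(z)=\frac{z^p-1}{p-1}.
\end{equation}
Here $\lambda,\mu$ are compactly supported, absolutely continuous probability measures on $\R^d$, $\Pi(\lambda,\mu)$ is the set of their couplings, $P=\lambda\otimes\mu$, and $p\in(1,\infty)$. Unlike the entropy, which is the limiting case $p=1$, these penalties produce sparse plans \cite{BSR,GN0,WX}. Throughout, we write
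\[
s=\frac1{p-1},\qquad p'=\frac p{p-1},\qquad\theta(r)=r_+^s,\qquad\ell=\e^{\frac2{d(p-1)+2}}.
\]

The minimiser $\pi_\e$ is described by two potentials $u_\e,v_\e$. If we set $\psi_\e(x,y)=x\cdot y-u_\e(x)-v_\e(y)$, then $\mathrm d\pi_\e/\mathrm dP=\theta(2\psi_\e/(p'\e^2))$, and the marginal constraints read
\begin{equation}\label{eq:system}
\int\theta(\psi_\e(x,y))\dd\mu(y)=\int\theta(\psi_\e(x,y))\dd\lambda(x)=\theta(p'\e^2/2).
\end{equation}
We call $S_\e(x)=\{y\in\supp\mu:\psi_\e(x,y)\ge0\}$ the section at $x$. The counterpart of the Brenier map $T$ from $\lambda$ to $\mu$ is
\begin{equation}\label{eq:Te}
T_\e(x)=\nabla u_\e(x)=\frac{\int y\,\theta'(\psi_\e(x,y))\dd\mu(y)}{\int\theta'(\psi_\e(x,y))\dd\mu(y)}.
\end{equation}
For $p>2$ the function $\theta'$ is unbounded near $0$, and the validity of \eqref{eq:Te} is part of what we prove.

Gvalani and Koch \cite[Theorem 3]{GK} showed that $T_\e$ is Lipschitz in the interior of $\supp\lambda$, uniformly in $\e$, if $p\in[1,2]$, the densities are $C^{0,\alpha}$ and bounded below, and $T$ is bi-$C^{1,\alpha}$. For $p\in(1,2]$, Gonz\'alez-Sanz, Gvalani and Koch \cite{GGK} deduced that the potentials are uniformly convex in the interior and that the sections are comparable to balls of radius $\ell$. These bounds were carried to the boundary by Gonz\'alez-Sanz and Nutz \cite{GN1} for $p=2$, and by Cheng, Koch and Xiao \cite{CKX} for $p\le2$. For $p=2$ and $C^{1,\alpha}$-densities on smooth uniformly convex domains, $\nabla T_\e\to\nabla T$ in $L^\infty_{\rm loc}$ by \cite{GN2}. On sparsity for more general penalties, see \cite{GK,SMU}.

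All of these derivative bounds require $p\le2$, and it was suggested in \cite{GK} that the potentials are not twice differentiable beyond this range. We determine the exact regularity for every $p>1$. Our hypothesis is a local form of the one in \cite{GK}, which corresponds to taking for $U$ the interior of $\supp\lambda$.

\begin{assumption}\label{ass}
The measures $\lambda,\mu$ are supported in $\overline B_\Lambda$. The map $T$ restricts to a diffeomorphism between open sets $U$ and $V$, and the norms
\[
\|\lambda\|_{C^{0,\alpha}(U)},\ \|\mu\|_{C^{0,\alpha}(V)},\ \|1/\lambda\|_{L^\infty(U)},\ \|1/\mu\|_{L^\infty(V)},\ \|T\|_{C^{1,\alpha}(U)},\ \|T^{-1}\|_{C^{1,\alpha}(V)}
\]
are at most $\Lambda$.
\end{assumption}

We write $\cC^\gamma$ for the H\"older--Zygmund space of order $\gamma$. It is the usual H\"older space unless $\gamma$ is an integer; see Section~\ref{sec:notation}.

\begin{theorem}\label{thm:main}
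Let $p\in(1,\infty)$ and $\alpha\in(0,1)$, let Assumption~\ref{ass} hold, and set
\[
\sigma=\alpha+\min\Big\{1,\frac1{p-1}\Big\}.
\]
For every $\omega\Subset U$ there are $\e_0,C>0$, depending only on $d,p,\alpha,\Lambda$ and $\dist(\omega,\partial U)$, such that for $\e\le\e_0$ the potential $u_\e$ is $C^1$ and satisfies \eqref{eq:Te} on $\omega$, and:
\begin{enumerate}
\item $\|T_\e\|_{\cC^\sigma(\omega)}\le C$;
\item $B_{\ell/C}(T_\e(x))\subset S_\e(x)\subset B_{C\ell}(T_\e(x))$ for all $x\in\omega$;
\item if $\sigma>1$, then $C^{-1}I\le\nabla T_\e\le CI$ and $|\mu(T_\e)\det\nabla T_\e-\lambda|\le C\ell^\alpha$ on $\omega$.
\end{enumerate}
\end{theorem}

For $p\le2$, part (i) is a uniform $C^{2,\alpha}$-bound on the potentials. This cannot be improved: a better uniform bound would pass to $T$, and if $\mu$ is constant then $\det\nabla T$ is no smoother than $\lambda$. For $p>2$ the exponent is optimal even at fixed $\e$.

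\begin{theorem}\label{thm:sharp}
Let $d\ge1$, $p>2$, $\alpha\in(0,1)$, and let $\lambda$ be the uniform probability measure on $\overline B_1$. There are a positive probability density $\mu\in C^{0,\alpha}(\overline B_1)$, for which $T$ is bi-$C^{1,\alpha}$ on $\overline B_1$, and a sequence $\e_k\to0$, such that $T_{\e_k}\notin\cC^{\sigma'}(B_{1/2})$ for every $k$ and every $\sigma'>\sigma$. If $\sigma\le1$, no $T_{\e_k}$ is Lipschitz on $B_{1/2}$.
\end{theorem}

Together, the two theorems settle the range of the Lipschitz estimate, including the endpoint.

\begin{corollary}\label{cor:range}
Let $p\in(1,\infty)$ and $\alpha\in(0,1]$. The bound $\limsup_{\e\to0}\operatorname{Lip}(T_\e;\omega)<\infty$ holds for all data satisfying Assumption~\ref{ass} and all $\omega\Subset U$ if and only if
\[
(p-1)(1-\alpha)<1.
\]
\end{corollary}

So $p\le2$ is the range in which the estimate holds for all $\alpha$ at once. For each fixed $\alpha$ the range is strictly larger, and for Lipschitz densities it contains every $p$.

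\begin{corollary}\label{cor:conv}
In the setting of Theorem~\ref{thm:main}, $T_\e\to T$ in $\cC^{\sigma'}_{\rm loc}(U)$ for every $\sigma'\in(0,\sigma)$. In particular, $\nabla T_\e\to\nabla T$ locally uniformly in $U$ if $(p-1)(1-\alpha)<1$.
\end{corollary}

Since Assumption~\ref{ass} is local, the results also apply without any hypothesis on $T$. Suppose that $\lambda,\mu$ are $C^{0,\alpha}$-densities on two bounded open sets, bounded above and away from zero. Then $T$ is a $C^{1,\alpha}_{\rm loc}$-diffeomorphism between open subsets of full measure \cite{FK,GO}, and Theorem~\ref{thm:main} applies on compact subsets of this regular set. We make no claim at the boundary, for $\e>\e_0$, or for $p=1$.

As in \cite{GK}, we treat the scales above and below $\ell$ separately. Above $\ell$ we run an improvement of flatness in the manner of Caffarelli \cite{Caf} and Savin \cite{Sav}. The comparison with unregularised transport in \cite{GK} costs an error which is of order one at scale $\ell$. We compare instead with an exact solution of \eqref{eq:system}, a Barenblatt-type profile (cf.\ \cite{GGM,GGK}), and then the $C^{2,\alpha}$-decay persists down to $\ell$. The compactness this requires comes from an energy estimate, half-relaxed limits as in \cite{BS}, and a nonlocal version of the sliding paraboloids of \cite{Sav}. For $p=2$, a related energy estimate, also obtained by subtracting marginal equations, appears in \cite{GN2}.

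Below $\ell$, the arguments of \cite{GK,GGK,CKX} rest on the convexity of $u_\e$ and $v_\e$, which is inherited from $\theta$ when $p\le2$. For $p>2$ we must rule out by other means that $\psi_\e(x,\cdot)$ has critical points on its zero set, where $\theta'$ is singular. We do so by a maximum principle along a smoothed Sinkhorn iteration. Propagating a bound along such an iteration is a familiar device in the entropic case, see e.g.\ \cite{FGP}. After that, each use of \eqref{eq:system} gains $\min\{s,1\}$ derivatives until the regularity of the densities is exhausted. This is the origin of the exponent $\sigma$.

Section~\ref{sec:prelim} fixes notation and normalisations, and Section~\ref{sec:harmonic} contains the compactness result. Sections~\ref{sec:large} and \ref{sec:small} deal with large and small scales, and Section~\ref{sec:proof} combines them. The counterexample is constructed in Section~\ref{sec:sharp}.

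\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}\label{sec:notation}
We identify measures with their densities and set $\bar s=\min\{s,1\}$. The symbols $\lesssim,\gtrsim,\sim,O(\cdot)$ hide constants, which in Sections~\ref{sec:harmonic}--\ref{sec:small} depend only on $d$, $p$ and the H\"older exponents involved. The $C^{0,\alpha}$-seminorm on $B_R$ is $[\cdot]_{\alpha,R}$.

For a continuous function $f$ on an open convex set and $\gamma\in(0,3)$, let
\[
\|f\|_{\cC^\gamma}=\|f\|_\infty+\sup_{x,h}|h|^{-\gamma}|\Delta_h^3f(x)|,\qquad\Delta_hf=f(\cdot+h)-f,
\]
and let $\|f\|_{\cC^0}=\|f\|_\infty$. On a general set we use the infimum of the norms of extensions to $\R^d$. On bounded convex sets the two definitions are equivalent, and the following facts are standard \cite{Tri}. For non-integer $\gamma$, $\cC^\gamma=C^{\lfloor\gamma\rfloor,\gamma-\lfloor\gamma\rfloor}$. For $\gamma>1$, $\|f\|_{\cC^\gamma}\sim\|f\|_\infty+\|\nabla f\|_{\cC^{\gamma-1}}$. For $\gamma>0$ the spaces $\cC^\gamma$ are algebras, are stable under smooth functions, and form an interpolation scale. In particular, precomposition with a $C^{1,\beta}$-map, $\beta\in(0,1)$, is bounded on $\cC^\gamma$ for $\gamma\le1+\beta$.

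\subsection{Qualitative properties of the potentials}
We recall the duality theory, see e.g.\ \cite[Appendix A]{GK}. Given one potential, the corresponding equation in \eqref{eq:system} determines the other at every point of $\R^d$. The resulting function is $\Lambda$-Lipschitz because $\theta$ is monotone, and it maximises the dual functional with the first potential fixed. By the Arzel\`a--Ascoli theorem the dual problem has a maximiser, and \eqref{eq:system} has a $\Lambda$-Lipschitz solution on $\R^d$. Conversely, by the equality case of Young's inequality, every continuous solution of \eqref{eq:system} yields the unique minimiser $\pi_\e$. Hence $(\psi_\e)_+$ is uniquely determined on $\supp P$. Our results hold for any choice of potentials.

\subsection{Configurations and affine changes of coordinates}\label{sec:config}
The model solution is
\[
\psi_*(x,y)=\tfrac12(1-|x-y|^2),\qquad c_*=\int_{\R^d}\theta(\psi_*(0,y))\dd y.
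\]
By scaling,
\begin{equation}\label{eq:model}
\int_{\R^d}\theta(\psi_*(x,y)+\tau)\dd y=c_*(1+2\tau)_+^{s+d/2}.
\end{equation}
A \emph{configuration} consists of non-negative integrable densities $\lambda,\mu$ with compact supports $X,Y$, and a function
\[
\psi(x,y)=x\cdot y-u(x)-v(y)=\psi_*(x,y)-a(x)+b(y)
\]
with $a,b$ continuous, such that
\begin{equation}\label{eq:config}
\int\theta(\psi(x,y))\dd\mu(y)=c_*\quad(x\in X),\qquad\int\theta(\psi(x,y))\dd\lambda(x)=c_*\quad(y\in Y).
\end{equation}
Here $u=\frac12|x|^2+a$. Exchanging $x$ and $y$ replaces $(\lambda,\mu,a,b)$ by $(\mu,\lambda,-b,-a)$; we refer to this as \emph{symmetry}.

A \emph{frame} is a tuple $(x_0,y_0,A,t)$ with $x_0,y_0\in\R^d$, $A\in\R^{d\times d}$, $\det A>0$ and $t>0$. It transforms configurations into configurations by
\begin{equation}\label{eq:frame}
\begin{gathered}
x=x_0+A\tilde x,\qquad y=y_0+tA^{-T}\tilde y,\qquad\tilde\psi(\tilde x,\tilde y)=t^{-1}\psi(x,y),\\
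\tilde\lambda(\tilde x)=t^s(\det A)\,\lambda(x),\qquad\tilde\mu(\tilde y)=t^{s+d}(\det A)^{-1}\mu(y).
\end{gathered}
\end{equation}
When frames are composed, the matrices $A$ and the factors $t$ multiply. Note that
\begin{equation}\label{eq:uframe}
u(x)=\text{const}+y_0\cdot x+t\big(\tfrac12|\tilde x|^2+\tilde a(\tilde x)\big).
\end{equation}

A configuration is \emph{$(\delta,R)$-flat}, for $\delta>0$ and $R\ge2$, if $B_R\subset X\cap Y$ and
\begin{enumerate}[label=(F\arabic*)]
\item $|\psi-\psi_*|\le H:=\delta R^2$ on $B_R\times B_R$;
\item if $(x,y)\in X\times Y$, $\psi(x,y)\ge0$ and one of $x,y$ lies in $\overline B_{R/2}$, then both lie in $B_R$.
\end{enumerate}
Condition (F2) plays the role of the topological condition in \cite{MO,CKX}. By (F1), the pairs in (F2) satisfy
\begin{equation}\label{eq:range}
|x-y|\le\rho:=\sqrt{1+2H}.
\end{equation}
Adding the same constant to $a$ and $b$, we always arrange that $|a|,|b|\le H$ on $B_R$. Let $\eta(R)=\|\lambda-1\|_{L^\infty(B_R)}+\|\mu-1\|_{L^\infty(B_R)}$. If $\eta(R)\le\frac12$, then for $x\in B_{R/2}$, respectively $y\in B_{R/2}$,
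\begin{equation}\label{eq:lebesgue}
\int_{B_R}\theta(\psi(x,y))\dd y=c_*+O(\eta(R)),\qquad\int_{B_R}\theta(\psi(x,y))\dd x=c_*+O(\eta(R)).
\end{equation}

\subsection{Convergence to the unregularised problem}
Let $u_0,v_0$ be convex $\Lambda$-Lipschitz Kantorovich potentials. Thus $\Psi(x,y)=x\cdot y-u_0(x)-v_0(y)$ is non-positive on $\overline B_\Lambda\times\overline B_\Lambda$ and vanishes on the support of the optimal plan $\pi_0$. Moreover $\nabla u_0=T$ on $U$ and $\nabla v_0=T^{-1}$ on $V$.

\begin{lemma}\label{lem:conv}
Let Assumption~\ref{ass} hold. Suppose that $y_0=T(x_0)$, $B_{2r_0}(x_0)\subset U$ and $B_{2r_0}(y_0)\subset V$. For each $\kappa>0$ there is $\e_0=\e_0(\kappa,r_0,d,p,\alpha,\Lambda)>0$ such that for $\e\le\e_0$:
\begin{enumerate}
\item $|\psi_\e-\Psi|\le\kappa$ on $B_{r_0}(x_0)\times B_{r_0}(y_0)$;
\item if $x,y\in\overline B_\Lambda$ and $\psi_\e(x,y)\ge0$, then $|y-T(x)|\le\kappa$ when $x\in B_{r_0}(x_0)$, and $|x-T^{-1}(y)|\le\kappa$ when $y\in B_{r_0}(y_0)$.
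\end{enumerate}
\end{lemma}

\begin{proof}
Take any sequence of admissible data with $\e\to0$. It suffices to prove the assertions far out along a subsequence. By \eqref{eq:system}, $\psi_\e$ takes the value $p'\e^2/2$ somewhere in $\overline B_\Lambda\times\overline B_\Lambda$. So we may assume that the base points converge, the marginals and plans converge weakly, and the suitably normalised potentials converge uniformly on $\overline B_\Lambda$. Write $u,v,\psi,\pi$ for the limits of $u_\e,v_\e,\psi_\e,\pi_\e$, and keep the notation for the other limits. On $B=B_{2r_0}(x_0)\subset\supp\lambda$ and $B'=B_{2r_0}(y_0)\subset\supp\mu$, the unregularised potentials converge in $C^1_{\rm loc}$.

Passing to the limit in \eqref{eq:system} gives $\psi\le0$ on $\overline B_\Lambda\times\supp\mu$ and on $\supp\lambda\times\overline B_\Lambda$. Since $\psi-\Psi$ is a function of $x$ plus a function of $y$,
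\[
0\le\int(\psi-\Psi)\dd\pi=\int(\psi-\Psi)\dd\pi_0=\int\psi\dd\pi_0.
\]
Hence $\psi=0$ on $\supp\pi_0$, which contains $(x,\nabla u_0(x))$ for every $x\in B$. Thus $x$ maximises $\psi(\cdot,\nabla u_0(x))$ over $B$, and $\nabla u=\nabla u_0$ almost everywhere in $B$. Likewise $\nabla v=\nabla v_0$ in $B'$. As $\psi$ and $\Psi$ both vanish at $(x_0,y_0)$, they agree on $B\times B'$. This gives (i).

If $x\in B$, $y\in\overline B_\Lambda$ and $\psi(x,y)\ge0$, then $x$ maximises $\psi(\cdot,y)$ over $B$, so $y=\nabla u_0(x)$. Together with the symmetric statement, this gives (ii).
\end{proof}

\section{Harmonic approximation}\label{sec:harmonic}

In the following result no relation between $\delta_n$ and $R_n$ is assumed. This is what allows the iteration in the next section to run without an additive error.

\begin{proposition}\label{prop:harmonic}
Consider a sequence of $(\delta_n,R_n)$-flat configurations with $\delta_n\to0$, $R_n\to\infty$ and $\eta_n(R_n)/\delta_n\to0$. Set $\hat a_n=a_n(R_n\,\cdot)/H_n$ and $\hat b_n=b_n(R_n\,\cdot)/H_n$. Along a subsequence, $\hat a_n$ and $\hat b_n$ converge locally uniformly in $B_{1/8}$ to the same harmonic function $\Phi$, and $|\Phi|\le1$.
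\end{proposition}

\begin{proof}
We take $n$ large and mostly omit it. Write $\eta=\eta(R)$ and $g=H/R=\delta R$, and note that $g,\rho=o(R)$. Integrals are over $B_R$ unless indicated otherwise.

\step{1. An energy estimate}
Let
\[
w=b(y)-a(x),\qquad D=\theta(\psi_*+w)-\theta(\psi_*),\qquad\mathcal E(x)=\int Dw\dd y.
\]
Then $Dw\ge0$, and we claim that
\begin{equation}\label{eq:energy}
\int_{B_{R/4}}\mathcal E\dd x\lesssim g^2R^d.
\end{equation}
We use two facts. First, $|x-y|^2\le1+2|w|\le\rho^2$ wherever $D\ne0$. Second,
\begin{equation}\label{eq:Dsmall}
\int_{\{|w|\le\tau\}}|D|\dd y\lesssim\min\{\tau,1\}\qquad(x\in B_{R/2},\ \tau>0).
\end{equation}
For $\tau\le\frac14$ this follows from $|D|\le\theta(\psi_*+\tau)-\theta(\psi_*-\tau)$ and \eqref{eq:model}. For larger $\tau$ it follows from \eqref{eq:lebesgue}.

Let $0\le\zeta\le1$ be supported in $B_{R/3}$, with $\zeta=1$ on $B_{R/4}$ and $|\nabla\zeta|\lesssim1/R$. By \eqref{eq:lebesgue},
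\[
\Big|\iint D\big(\zeta^2(y)b(y)-\zeta^2(x)a(x)\big)\Big|\lesssim\eta HR^d\le g^2R^d.
\]
Since $|b(y)||\zeta^2(y)-\zeta^2(x)|\lesssim g\zeta(x)|x-y|+\delta|x-y|^2$, we obtain
\begin{equation}\label{eq:test}
\int\zeta^2\mathcal E\dd x\le Cg^2R^d+C\int_{B_{R/2}}\int|D|\big(g\zeta(x)|x-y|+\delta\rho^2\big)\dd y\dd x.
\end{equation}
By \eqref{eq:Dsmall}, $\delta\rho^2\int|D|\dd y\lesssim\delta(1+H)\min\{H,1\}\lesssim\delta H=g^2$.

For the other term, fix $x$ with $\zeta(x)>0$ and put $\tau=2Cg/\zeta(x)$. The set where $|w|>\tau|x-y|$ contributes at most $\frac12\zeta^2(x)\mathcal E(x)$, which we absorb on the left of \eqref{eq:test}. On the rest of $\{D\ne0\}$, the first fact gives $|w|\lesssim\tau+\tau^2$ and $|x-y|\lesssim1+\tau$. By \eqref{eq:Dsmall}, this set contributes at most a constant times
\[
g\zeta(x)(1+\tau)\min\{\tau+\tau^2,1\}\lesssim g\zeta(x)\tau\lesssim g^2.
\]
This proves \eqref{eq:energy}.

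\step{2. Compactness in $L^1$}
If $|x-y|\le\frac12$, then $\psi_*\in[\frac38,\frac12]$, and so $Dw\gtrsim\min\{|w|,w^2\}$. Hence $|w|\lesssim g_1+Dw/g_1$ with $g_1=\min\{g,1\}$, and \eqref{eq:energy} gives
\begin{equation}\label{eq:L1}
\int_{B_{R/4}}\int_{B_{1/2}(x)}|b(y)-a(x)|\dd y\dd x\lesssim(g+g^2)R^d=o(HR^d).
\end{equation}
Let $h_0=\frac14\max\{g,1\}$. We claim that
\begin{equation}\label{eq:shift}
\int_{B_{R/5}}|a(x+h)-a(x)|\dd x\lesssim gh_0R^d\qquad\text{for }|h|\le h_0.
\end{equation}
If $g\le1$, compare $a(x+h)$ and $a(x)$ with $b(y)$, average over $y\in B_{1/4}(x)$, and use \eqref{eq:L1}.

Suppose that $g>1$, and let $x\in B_{R/4}$. We have $\theta(\psi_*)w\le C(\theta(\psi_*)+Dw)$, because $D\gtrsim1$ where $w>1$ and $\psi_*>0$. As $\psi+\frac12|x-y|^2=w+\frac12$, it follows that
\[
\int\theta(\psi)\big(\psi+|x-y|^2\big)\dd\mu(y)\lesssim1+\mathcal E(x).
\]
So for $K=C(1+\mathcal E(x))$, the set $\{y:\psi>0,\ \psi+|x-y|^2\le K\}$ carries at least half of the mass $c_*$ of $\theta(\psi(x,\cdot))\mu$. On this set,
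\begin{align*}
\psi(x+h,y)&=\psi(x,y)+h\cdot(y-x)-\tfrac12|h|^2+a(x)-a(x+h)\\
&\ge a(x)-a(x+h)-K-|h|^2.
\end{align*}
If the right-hand side exceeded $3^{1/s}K$, then $\theta(\psi(x+h,\cdot))\mu$ would have mass at least $\frac32c_*$, contradicting \eqref{eq:config}. Therefore $a(x)-a(x+h)\le C(g^2+\mathcal E(x))$. Exchanging $x$ and $x+h$ and using \eqref{eq:energy} proves \eqref{eq:shift}.

Dividing a longer translation into steps of length at most $h_0$, we find
\[
\int_{B_{1/6}}|\hat a(x+h)-\hat a(x)|\dd x\lesssim|h|+h_0/R\qquad\text{for }|h|\le\tfrac1{40}.
\]
As $h_0/R\to0$, the sequence $\hat a_n$ is precompact in $L^1(B_{1/8})$. By symmetry so is $\hat b_n$, and by \eqref{eq:L1} the limits agree. We pass to a subsequence along which both converge in $L^1(B_{1/8})$ to a function $\Phi$.

\step{3. Comparison with quadratics}
Let $q$ be a quadratic polynomial with Hessian $M$, $|M|\le\frac12$. Set $q^\sharp(y)=\min_x\{q(x)+\frac12|x-y|^2\}$ and
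\[
\psi_q(x,y)=\psi_*(x,y)-q(x)+q^\sharp(y)=\tfrac12-\tfrac12\big|(I+M)^{-1/2}(y-x-\nabla q(x))\big|^2.
\]
The integrals of $\theta(\psi_q)$ over $\R^d$ in $y$ and in $x$ are $c_*\det(I+M)^{1/2}$ and $c_*\det(I+M)^{-1/2}$, respectively.

Suppose that $|\nabla q|=o(R)$ on $B_R$. Suppose also that the minimum $m$ of $\min\{a-q,b-q^\sharp\}$ over some ball in $B_{R/4}$ is attained at a point $\bar z$ whose distance to the boundary of the ball is at least a fixed multiple of $R$. We have
\[
\psi-\psi_q=(b-q^\sharp-m)(y)-(a-q-m)(x),
\]
and if one variable equals $\bar z$, then $\psi$ and $\psi_q$ are negative unless the other is within $o(R)$ of $\bar z$. We say that the contact is of the first kind if $(a-q)(\bar z)=m$, and of the second kind otherwise. Accordingly, the function
\[
\Theta=(\theta(\psi)-\theta(\psi_q))(\bar z,\cdot)\qquad\text{or}\qquad\Theta=(\theta(\psi_q)-\theta(\psi))(\cdot,\bar z)
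\]
is non-negative on $B_R$. In both cases, \eqref{eq:lebesgue} gives
\begin{equation}\label{eq:contact}
0\le\int\Theta=-\tfrac12c_*\tr M+O(\eta+|M|^2).
\end{equation}

On $B_{1/8}$ define the half-relaxed limits
\[
\underline\Phi(x)=\liminf_{n\to\infty,\ x'\to x}\min\{\hat a_n,\hat b_n\}(x'),\qquad\overline\Phi(x)=\limsup_{n\to\infty,\ x'\to x}\max\{\hat a_n,\hat b_n\}(x').
\]
Let $\hat q$ be a quadratic polynomial such that $\underline\Phi-\hat q$ has a strict local minimum, and take $q=H\hat q(\cdot/R)$. Then $M=\delta\nabla^2\hat q$, and on $B_R$ we have $|\nabla q|=o(R)$ and $|q^\sharp-q|\le C(\hat q)\,\delta^2R^2=o(H)$. So along a subsequence there are contact points as above. Dividing \eqref{eq:contact} by $\delta$ gives $\Delta\hat q\le0$. Thus $\underline\Phi$ is superharmonic in the viscosity sense, and hence satisfies the mean value inequality. By symmetry, $\overline\Phi$ is subharmonic.

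\step{4. A measure estimate}
We show that $\Phi\le\underline\Phi$ at each Lebesgue point of $\Phi$. To simplify the notation, translate the point to $0$ and subtract a constant so that $\underline\Phi(0)=0$. Fix $\kappa>0$. For small $r$ and large $n$ we have $a,b\ge-\kappa H$ on $\overline B_{5rR}$. Along a subsequence there is a point at distance $o(R)$ from $0$ at which $\min\{a,b\}=o(H)$.

Let $\tau=2\kappa\delta/r^2$. For $z\in B_{rR}$ take
\[
q_z(x)=-\frac\tau2|x-z|^2,\qquad q_z^\sharp(y)=-\frac\tau{2(1-\tau)}|y-z|^2.
\]
The minimum $m_z$ of $\min\{a-q_z,b-q_z^\sharp\}$ over $\overline B_{5rR}$ is at most $(\kappa+o(1))H$. A minimum point therefore satisfies $|\bar z-z|^2\le(2+o(1))r^2R^2$ and lies in $B_{3rR}$. Since $\tau\to0$ and $\eta/\tau\to0$, \eqref{eq:contact} gives $\int\Theta\lesssim\tau$ for large $n$. Here and below, the constants do not depend on $r$ or $\kappa$.

Let $c_z$ be the maximum point of $\psi_q(\bar z,\cdot)$ or of $\psi_q(\cdot,\bar z)$, according to the kind of contact. On $B_{1/2}(c_z)\subset B_{4rR}$ we have $\psi_q\in[\frac14,\frac12]$, and so $\Theta\gtrsim\min\{1,|\psi-\psi_q|\}$. By Chebyshev's inequality there are $K\lesssim1$ and $G_z\subset B_{1/2}(c_z)$ such that $|B_{1/2}(c_z)\setminus G_z|\le\frac14|B_{1/4}|$ and, on $G_z$,
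\begin{equation}\label{eq:near}
0\le b-q_z^\sharp-m_z\le K\tau\qquad\text{or}\qquad0\le a-q_z-m_z\le K\tau,
\end{equation}
again according to the kind of contact.

Suppose that $z,z'$ give contacts of the same kind and that $|c_z-c_{z'}|\le\frac14$. Then $|G_z\cap G_{z'}|\ge\frac12|B_{1/4}|$. Subtracting the inequalities \eqref{eq:near} for $z$ and $z'$ shows that an affine function of slope at least $\tau|z-z'|$ is bounded by $K\tau$ on this set. Hence $|z-z'|<K'$ for some $K'\lesssim1$.

Choose a $K'$-separated family of at least $c(rR)^d$ points $z\in B_{rR}$, all giving contacts of the same kind. The corresponding $c_z$ are $\frac14$-separated, so the sets $G_z$ have bounded overlap, and their union has measure $\gtrsim(rR)^d$. On $G_z$ we have $\min\{a,b\}\le m_z+K\tau\le2\kappa H$, since $\tau/H\to0$. The convergence in $L^1$ now yields
\[
|\{\Phi\le3\kappa\}\cap B_{4r}|\gtrsim r^d.
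\]
Letting $r\to0$ and then $\kappa\to0$ gives $\Phi(0)\le0$.

\step{5. Conclusion}
By Step 4 and symmetry, $\overline\Phi\le\Phi\le\underline\Phi$ almost everywhere. The mean value inequalities then give $\overline\Phi\le\underline\Phi$ everywhere. So the two half-relaxed limits coincide and are harmonic, and the convergence is locally uniform.
\end{proof}

\section{Large-scale regularity}\label{sec:large}

We now iterate Proposition~\ref{prop:harmonic} down to scales of order one.

\begin{proposition}\label{prop:large}
Let $\alpha\in(0,1)$. There are $\vartheta,\delta_0,\eta_0\in(0,1)$ and $R_0\ge2$, depending only on $d,p,\alpha$, with the following property. Suppose that a configuration is $(\delta_0,R)$-flat, that $\lambda(0)=\mu(0)=1$, and that
\[
R^\alpha\big([\lambda]_{\alpha,R}+[\mu]_{\alpha,R}\big)\le\tfrac12\eta_0\delta_0.
\]
Then for every $k\ge0$ with $\vartheta^kR\ge R_0$ there is a frame $(0,y_k,A_k,t_k)$, with $|y_k|<R$ and $|A_k-I|+|t_k-1|\le\frac12$, in which the configuration is $(\vartheta^{k\alpha}\delta_0,\vartheta^kR)$-flat. In this frame both densities equal $1$ at the origin, and their $C^{0,\alpha}$-seminorms on $B_{\vartheta^kR}$ are at most $2[\lambda]_{\alpha,R}$ and $2[\mu]_{\alpha,R}$.
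\end{proposition}

\begin{proof}
\step{1. One-step improvement}
We claim that there are $\vartheta,\delta_0,\eta_0,R_0$ for which the following holds. Let a configuration be $(\delta,R)$-flat, with densities continuous on $B_R$, and suppose that $\delta\le\delta_0$, $R\ge R_0$ and $\eta(R)\le\eta_0\delta$. Then it is $(\vartheta^\alpha\delta,\vartheta R)$-flat, with both densities equal to $1$ at the origin, in a frame $(0,\xi,A,t)$ satisfying
\begin{equation}\label{eq:smallframe}
|\xi|/R+|A-I|+|t-1|\le C\delta.
\end{equation}

It suffices to prove this for large $n$ along the subsequence of Proposition~\ref{prop:harmonic}, with $\vartheta\le\frac1{32}$ and $C$ independent of the sequence. Set
\[
\xi=\delta R\,\nabla\Phi(0),\qquad M=\delta\,\nabla^2\Phi(0),\qquad Q(x)=\xi\cdot x+\tfrac12x\cdot Mx.
\]
Interior estimates for $\Phi$ give $|\xi|/R+|M|\lesssim\delta$ and
\[
|\psi-\psi_*+Q(x)-Q(y)|\le(C\vartheta^3+o(1))H\qquad\text{on }B_{2\vartheta R}\times B_{2\vartheta R}.
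\]
On the same set, expanding the exponentials shows that
\[
\psi_*\big(e^{M/2}x,e^{-M/2}(y-\xi)\big)=\psi_*(x,y)-Q(x)+Q(y)+O(\delta^2R^2).
\]
Since $\tr M=0$, we have $\det e^{M/2}=1$. Take $A=\tau e^{-M/2}$, where $\tau,t>0$ solve $t^s\tau^d\lambda(0)=t^{s+d}\tau^{-d}\mu(\xi)=1$. Then $\tau,t=1+O(\eta)$, and \eqref{eq:smallframe} holds. As $\eta R^2+\delta^2R^2=o(H)$,
\[
|\tilde\psi-\psi_*|\le(C\vartheta^3+o(1))H\qquad\text{on }B_{\vartheta R}\times B_{\vartheta R}.
\]
If $\vartheta$ is fixed with $2C\vartheta^3\le\vartheta^{2+\alpha}$, this is (F1) for the new configuration. Condition (F2) follows from \eqref{eq:range}, because $\rho=o(R)$ and the change of frame moves points of $B_R$ by $o(R)$.

\step{2. Iteration}
We apply Step 1 repeatedly. The deviations in \eqref{eq:smallframe} sum to at most $C\delta_0/(1-\vartheta^\alpha)$. After decreasing $\delta_0$, the images of the successive balls are nested, the composed frames obey the stated bounds, and by \eqref{eq:frame} the seminorms grow at most by a factor $2$ in total. In the $k$-th frame we therefore have $\eta(\vartheta^kR)\le\eta_0\vartheta^{k\alpha}\delta_0$, so Step 1 applies again.
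\end{proof}

\section{Small-scale regularity}\label{sec:small}

At scales of order one, flatness controls the full norm of the potentials.

\begin{proposition}\label{prop:small}
Let $\alpha\in(0,1)$. There are $R_1,E_1>0$, depending only on $d,p,\alpha$, such that every $(\delta,R)$-flat configuration with $R\ge R_1$ and
\[
E:=H+\|\lambda-1\|_{C^{0,\alpha}(B_R)}+\|\mu-1\|_{C^{0,\alpha}(B_R)}\le E_1
\]
satisfies $\|a\|_{\cC^{1+\sigma}(B_3)}+\|b\|_{\cC^{1+\sigma}(B_3)}\lesssim E$.
\end{proposition}

The zero set of $\psi(x,\cdot)$ is close to $\partial B_1(x)$, and $\nabla_y\psi=x-y+\nabla b(y)$. To exclude critical points on this set, we need the Lipschitz constant of $b$ to be strictly below $1$. The size of the sections only gives a bound slightly above $1$. The next lemma closes this gap.

\begin{lemma}\label{lem:transversal}
There are $c_1,H_1\in(0,\frac1{16})$, depending only on $d,p$, with the following property. If a configuration is $(\delta,R)$-flat with $R\ge24$, $H\le H_1$ and $\eta(R)\le\frac12$, then $a$ and $b$ are $(1-c_1)$-Lipschitz on $B_{R/4}$.
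\end{lemma}

\begin{proof}
\step{1. A smoothed iteration}
For large $n$, let $\theta_n(r)=n\int_{r-1/n}^r\theta$. This function is $C^1$, vanishes for $r\le0$, and has positive derivative for $r>0$. Moreover,
\[
\theta(r-\tfrac1n)\le\theta_n(r)\le\theta(r),\qquad\theta_n'\lesssim n^{1-\bar s}\ \text{ on }(-\infty,1],\qquad\theta_n'\gtrsim1\ \text{ on }[\tfrac14,1].
\]
For $f\in C(Y)$ and $x\in\R^d$, define $\mathcal Sf(x)$ by
\[
\int\theta_n\big(x\cdot y-\mathcal Sf(x)-f(y)\big)\dd\mu(y)=c_*.
\]
Define $\mathcal S'$ in the same way with $\lambda$. By the implicit function theorem $\mathcal Sf$ is $C^1$, and $\nabla\mathcal Sf(x)$ is the barycentre of the measure $\theta_n'(x\cdot y-\mathcal Sf(x)-f(y))\dd\mu(y)$. By monotonicity, $\mathcal S$ and $\mathcal S'$ are $1$-Lipschitz for the supremum norm, $|\mathcal Sv-u|\le1/n$ on $X$, and $|\mathcal S'u-v|\le1/n$ on $Y$.

Set $v^0=v$, $u^j=\mathcal Sv^{j-1}$ and $v^j=\mathcal S'u^j$ for $1\le j\le N:=\lfloor n^{1-\bar s/2}\rfloor$. All iterates are within $2N/n=o(1)$ of $u$ on $X$, or of $v$ on $Y$. Let $\tilde\psi$ be any of the functions $x\cdot y-u^i(x)-v^j(y)$. For large $n$ we have $|\tilde\psi-\psi_*|\le2H_1$ on $B_R\times B_R$. By \eqref{eq:range} and compactness, we also have $\tilde\psi<0$ at all $(x,y)\in X\times Y$ with $|x-y|\ge\frac32$ and one of $x,y$ in $\overline B_{R/2}$. In particular,
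\begin{equation}\label{eq:crude}
|\nabla u^j(x)-x|\le2,\qquad|\nabla v^j(y)-y|\le2\qquad\text{on }B_{R/2},\quad1\le j\le N.
\end{equation}

\step{2. A maximum principle}
Fix $z\in B_{R/4}$. The function
\[
W(x,y)=|x-y|^2-|x-z|^2
\]
is convex in each variable separately. Set
\[
L(u^j)=\sup_{x\in B_6(z)}W(x,\nabla u^j(x)),\qquad L(v^j)=\sup_{y\in B_6(z)}W(\nabla v^j(y),y).
\]
By \eqref{eq:crude} these numbers are at most $4$, and points outside $B_4(z)$ contribute non-positive values. We claim that there is $c\in(0,\frac12)$ such that, for $L\ge(1-c_1)^2$ and $1\le j<N$,
\begin{equation}\label{eq:decrease}
\begin{aligned}
L(v^j)\le L&\ \Longrightarrow\ L(u^{j+1})\le L-cn^{\bar s-1},\\
L(u^j)\le L&\ \Longrightarrow\ L(v^j)\le L-cn^{\bar s-1}.
\end{aligned}
\end{equation}

For the first implication, fix $x\in B_4(z)$ and write
\[
\tilde\psi(y)=x\cdot y-u^{j+1}(x)-v^j(y),\qquad K(y)=\theta_n'(\tilde\psi(y)),\qquad G(y)=W(x,y)-L.
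\]
By Jensen's inequality,
\begin{equation}\label{eq:jensen}
G(\nabla u^{j+1}(x))\int K\dd\mu\le\int KG_+\dd\mu-\int KG_-\dd\mu.
\end{equation}
On $B_{1/2}(x)$ we have $G\le-\frac14$ and $\tilde\psi\in[\frac14,1]$. So the last integral is at least some $c_2=c_2(d,p)>0$.

To bound the other one, let $\xi(y)=\nabla_xW(x,y)$. For $y\in B_2(x)$, convexity in the first variable gives
\[
G(y)\le W(x,y)-W(\nabla v^j(y),y)\le\xi(y)\cdot(x-\nabla v^j(y))=\xi(y)\cdot\nabla\tilde\psi(y).
\]
On $B_2(x)$ we have $|\xi|+|\operatorname{div}\xi|\lesssim1$, and $\theta_n(\tilde\psi)$ vanishes near $\partial B_2(x)$. The set $\{G\le0\}\cap B_2(x)$ is convex, so its perimeter is at most that of $B_2$. The divergence theorem therefore gives
\[
\int KG_+\dd\mu\le2\int_{\{G>0\}\cap B_2(x)}\xi\cdot\nabla\big(\theta_n(\tilde\psi)\big)\dd y\lesssim\sup_{\{G\ge0\}\cap B_2(x)}\theta_n(\tilde\psi)\le(c_1+2H_1)^s.
\]
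The last inequality holds because $|x-y|\ge1-c_1$ on $\{G\ge0\}$. Choose $c_1$ and $H_1$ so small that $\int KG_+\dd\mu\le c_2/2$. Since $\int K\dd\mu\lesssim n^{1-\bar s}$, \eqref{eq:jensen} proves the first implication. The second follows in the same way, by fixing $y\in B_4(z)$, integrating in $x$, and taking $\xi=\nabla_yW$.

\step{3. Conclusion}
As $Nn^{\bar s-1}\to\infty$, \eqref{eq:decrease} shows that $L(u^N)\le(1-c_1)^2$ for large $n$, independently of $z$. Taking $x=z$ gives $|\nabla u^N(z)-z|\le1-c_1$ for all $z\in B_{R/4}$. Letting $n\to\infty$ proves the claim for $a$. The claim for $b$ follows by symmetry.
\end{proof}

Next we quantify the smoothing effect of one equation in \eqref{eq:config}.

\begin{lemma}\label{lem:smoothing}
Let $\gamma\in[0,2)\setminus\{1\}$ and $\kappa=c_1/16$. Let $b,\mu$ be functions on $B_3$ such that $b$ is $(1-c_1)$-Lipschitz, $|b|\le\kappa$, and
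\[
E:=\|b\|_{\cC^\gamma(B_3)}+\|\mu-1\|_{\cC^{(\gamma-1)_+}(B_3)}\le1.
\]
Then the function
\[
F(x,\tau)=\int_{B_3}\Big(\theta\big(\psi_*(x,y)-\tau+b(y)\big)\mu(y)-\theta\big(\psi_*(x,y)-\tau\big)\Big)\dd y
\]
satisfies $\|F\|_{\cC^{\gamma+\bar s}(B_1\times(-\kappa,\kappa))}\lesssim E$.
\end{lemma}

\begin{proof}
\step{1. Level sets}
Fix $(x,\tau)$ and a polynomial $Q$. For $r\in[0,2\kappa]$ let
\[
\mathcal V(r)=\int_{\{\psi_*-\tau+b>r\}}Q(y-x)\mu(y)\dd y-\int_{\{\psi_*-\tau>r\}}Q(y-x)\dd y.
\]
We claim that $\|\mathcal V\|_{\cC^\gamma(0,2\kappa)}\le C(Q)E$.

Consider $\psi_*-\tau+b$ along a ray $y=x+\varrho e$, $|e|=1$. It exceeds $2\kappa$ for $\varrho\le1-c_1/2$, and beyond that point it decreases with slope at most $-c_1/2$. Hence the two sets meet the ray in intervals $[0,\varrho(r))$ and $[0,\varrho_*(r))$, where
\[
\varrho_*=\sqrt{1-2\tau-2r},\qquad\varrho-\varrho_*=\frac{2b(x+\varrho e)}{\varrho+\varrho_*}.
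\]
The function $r\mapsto\varrho(r)$ is uniformly Lipschitz. If $\gamma>1$, it is also bounded in $\cC^\gamma$, by the inverse function theorem. In either case the second identity gives $\|\varrho-\varrho_*\|_{\cC^\gamma}\lesssim E$. In polar coordinates, the ray contributes
\[
\int_{\varrho_*(r)}^{\varrho(r)}Q(te)t^{d-1}\dd t+\int_0^{\varrho(r)}Q(te)\big(\mu(x+te)-1\big)t^{d-1}\dd t
\]
to $\mathcal V(r)$. The first term is $\varrho-\varrho_*$ times a polynomial in $(\varrho,\varrho_*)$. The second is a function of $\varrho$ whose Lipschitz norm, and whose $\cC^\gamma$-norm if $\gamma>1$, is $\lesssim E$. The claim follows.

\step{2. Dyadic decomposition}
Write $\theta=\bar\theta+\sum_{j\ge j_0}\phi_j$. Here $\bar\theta$ is smooth, $\phi_j$ is smooth and supported in $[2^{-j-1},2^{-j+1}]\subset(0,2\kappa)$, and $|\phi_j^{(i)}|\lesssim2^{-j(s-i)}$ for $i\le4$. Decompose $F=\bar F+\sum_jF_j$ accordingly. Clearly $\|\bar F\|_{C^3}\lesssim E$.

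Let $\beta=\gamma+\bar s<3$. Differentiating under the integral sign and using Fubini's theorem, we see that a derivative of $F_j$ of order $k\in\{1,2,3\}$ is a finite sum of terms
\[
\int\phi_j^{(i+1)}(r)\,\mathcal V(r)\dd r,\qquad1\le i\le k,
\]
with polynomials $Q$ from a fixed finite list. The function $\phi_j^{(i+1)}$ integrates to zero against affine functions. By Step 1, $\mathcal V(r)$ differs from an affine function by $O(Er^\gamma)$. Hence
\[
\|\nabla^kF_j\|_\infty\lesssim E\,2^{-j(\beta-k)},\qquad k=1,2,3.
\]
The same argument with $i=0$, where only constants are annihilated, gives $\|F_j\|_\infty\lesssim E\,2^{-j(\bar s+\min\{\gamma,1\})}$.

We estimate $\Delta_h^3F_j$ by $|h|^3\|\nabla^3F_j\|_\infty$ when $2^{-j}\ge|h|$. For the remaining $j$ we use $\|F_j\|_\infty$ if $\gamma<1$, and $|h|\|\nabla F_j\|_\infty$ if $\gamma>1$. Summing the geometric series gives $|\Delta_h^3F|\lesssim E|h|^\beta$ and $|F|\lesssim E$.
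\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Choose exponents $0=\gamma_0<\dots<\gamma_N=1+\alpha$, none equal to $1$, with increments at most $\bar s$. Put $\gamma_{N+1}=\gamma_N+\bar s=1+\sigma$ and $R_1=12(N+2)$. If $E_1$ is small, Lemma~\ref{lem:transversal} applies. We prove by induction on $i\le N+1$ that
\[
\|a\|_{\cC^{\gamma_i}}+\|b\|_{\cC^{\gamma_i}}\lesssim E\qquad\text{on }B_{3(N+2-i)}.
\]
The case $i=0$ is (F1). Assume the bound for some $i\le N$, and let $z\in B_{3(N+1-i)}$. By \eqref{eq:config}, \eqref{eq:range} and \eqref{eq:model},
\[
F_*(a(x))+F(x,a(x))=c_*\quad\text{on }B_1(z),\qquad F_*(\tau)=c_*(1-2\tau)^{s+d/2},
\]
where $F$ is the function of Lemma~\ref{lem:smoothing}, centred at $z$. That lemma gives $\|F\|_{\cC^{\gamma_{i+1}}}\lesssim E$.

If $\gamma_{i+1}<1$, the bound for $a$ on $B_1(z)$ follows, because $a$ is Lipschitz and $|F_*'|\gtrsim1$. If $\gamma_{i+1}>1$ and $E_1$ is small, the implicit function theorem gives
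\[
\nabla a(x)=-\frac{\nabla_xF}{F_*'+\partial_\tau F}\,(x,a(x)),
\]
and the quotient has $\cC^{\gamma_{i+1}-1}$-norm $\lesssim E$. Composing with the Lipschitz map $x\mapsto(x,a(x))$ settles the case $\gamma_{i+1}<2$. If $\gamma_{i+1}\ge2$, it shows that this map is bounded in $C^{1,\beta}$ for each $\beta<1$, and composing once more gives the claim. The bound for $b$ follows by symmetry.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:conv}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Constants may now depend on all the quantities listed in the theorem. Let $x_0\in U$ satisfy $\dist(x_0,\partial U)\ge\frac12\dist(\omega,\partial U)$, and put $y_0=T(x_0)$ and $J=\nabla T(x_0)$. The matrix $J$ is symmetric, with eigenvalues $\sim1$, and $\det J=\lambda(x_0)/\mu(y_0)$. Since $|\nabla T^{-1}|\le\Lambda$, we have $\dist(y_0,\partial V)\ge\dist(x_0,\partial U)/\Lambda$. So Lemma~\ref{lem:conv} applies with some $r_0\sim1$.

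\step{1. Initial flatness}
Let $m=c_*/\theta(p'\e^2/2)\sim\ell^{-d-2s}$. Then $(m\lambda,m\mu,\psi_\e)$ is a configuration. Consider it in the frame $(x_0,y_0,\sqrt t\,J^{-1/2},t)$, where
\[
m\,t^{s+d/2}\sqrt{\lambda(x_0)\mu(y_0)}=1.
\]
Then $t\sim\ell^2$ and $\tilde\lambda(0)=\tilde\mu(0)=1$. Let $r>0$ be small and $R=r/\sqrt t$. For $\tilde x,\tilde y\in B_R$, Taylor's formula gives $\Psi(x,y)=-\frac t2|\tilde x-\tilde y|^2+O(r^{2+\alpha})$. Apply Lemma~\ref{lem:conv} with $\kappa=r^{2+\alpha}$. If $\e$ is small depending on $r$, then
\[
|\tilde\psi-\psi_*|\lesssim r^\alpha R^2\ \text{ on }B_R\times B_R,\qquad R^\alpha\big([\tilde\lambda]_{\alpha,R}+[\tilde\mu]_{\alpha,R}\big)\lesssim r^\alpha.
\]
By part (ii) of that lemma, $|\tilde x-\tilde y|\lesssim r^\alpha R$ for the pairs considered in (F2). We may therefore fix $r\sim1$ so that the hypotheses of Proposition~\ref{prop:large} hold for all small $\e$. Note that $R\sim1/\ell$.

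\step{2. Scales above $\ell$}
Compose the initial frame with the frames of Proposition~\ref{prop:large}. Each resulting frame is centred at $x_0$ in the first variable and has $t\sim\ell^2$, $|A|\lesssim\ell$ and $|A^{-1}|\lesssim1/\ell$. In the $k$-th frame, $t|a|\lesssim\vartheta^{k(2+\alpha)}$ on $B_{\vartheta^kR}$. By \eqref{eq:uframe}, $u_\e$ differs from a quadratic polynomial by $O(\vartheta^{k(2+\alpha)})$ on $B_{c\vartheta^k}(x_0)$. Consequently, for some $c>0$,
\begin{equation}\label{eq:above}
|\Delta_h^3u_\e(x_0)|\lesssim(|h|+\ell)^{2+\alpha}\qquad\text{for }|h|\le c.
\end{equation}

\step{3. Scales below $\ell$}
Take the largest $k$ with $\vartheta^kR\ge\max\{R_0,R_1\}$, and call the corresponding frame $(x_0,\bar y,A,t)$ the \emph{final frame} at $x_0$. In this frame the quantity $E$ of Proposition~\ref{prop:small} is $\lesssim\ell^\alpha$. For small $\e$ we obtain
\begin{equation}\label{eq:final}
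\|a\|_{\cC^{1+\sigma}(B_3)}+\|b\|_{\cC^{1+\sigma}(B_3)}\lesssim\ell^\alpha.
\end{equation}
Thus $|\Delta_h^3u_\e(x_0)|\lesssim\ell^{2+\alpha}(|h|/\ell)^{1+\sigma}$ for $|h|\le c\ell$. Since $1+\sigma\le2+\alpha$, this and \eqref{eq:above} give
\[
|\Delta_h^3u_\e(x_0)|\lesssim|h|^{1+\sigma}\qquad\text{for all }|h|\le c.
\]
The point $x_0$ ranges over a fixed neighbourhood of $\overline\omega$, and $u_\e$ is $\Lambda$-Lipschitz. So (i) follows by a partition of unity.

\step{4. The remaining assertions}
We work in the final frame. By \eqref{eq:final} and \eqref{eq:range}, $\psi(0,\cdot)$ is positive on $\overline B_{1/2}$, negative on $Y\setminus B_{3/2}$, and has radial derivative at most $-\frac14$ in between. The same holds at nearby points $x$. Hence the functions $\theta'(\psi(x,\cdot))$ are uniformly integrable, and we may differentiate \eqref{eq:system} to obtain \eqref{eq:Te}. By \eqref{eq:uframe}, the point $T_\e(x_0)$ has coordinate $\tilde y=\nabla a(0)=O(\ell^\alpha)$. This gives (ii).

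If $\sigma>1$, then $\nabla T_\e(x_0)=tA^{-T}(I+\nabla^2a(0))A^{-1}$ and $|\nabla^2a(0)|\lesssim\ell^\alpha$. Both transformed densities equal $1$ at the origin, so $t^d(\det A)^{-2}=\lambda(x_0)/\mu(\bar y)$. As $|T_\e(x_0)-\bar y|\lesssim\ell^{1+\alpha}$, (iii) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conv}]
By Theorem~\ref{thm:main}(ii), $T_\e(x)\in S_\e(x)$. Lemma~\ref{lem:conv}(ii) then shows that $T_\e\to T$ locally uniformly in $U$. Now interpolate with Theorem~\ref{thm:main}(i).
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp} and Corollary~\ref{cor:range}}\label{sec:sharp}

We give $\mu$ a singularity of order $\alpha$ along part of the boundary of a section. The section itself depends on $\mu$, so the density is found as a fixed point.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Here $s<1$ and $\sigma=\alpha+s$.

\step{1. A class of densities}
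For small $\tau_0>0$, let
\[
\mathcal K=\{w\in C^{0,\alpha}(\overline B_1):w\ge0,\ \|w\|_{C^{0,\alpha}}\le\tau_0\},\qquad\mu_w=\frac{(1+w)\lambda}{\int(1+w)\dd\lambda}.
\]
The set $\mathcal K$ is convex and compact in $C(\overline B_1)$. Consider the problem
\[
\log\det(I+\nabla^2\zeta)+c=\log(1+w)\ \text{ in }B_1,\qquad|y+\nabla\zeta|^2=1\ \text{ on }\partial B_1,
\]
for $\zeta\in C^{2,\alpha}(\overline B_1)$ of mean zero and $c\in\R$. Its linearisation at zero is the Neumann operator $(\zeta,c)\mapsto(\Delta\zeta+c,2\partial_\nu\zeta)$, an isomorphism onto $C^{0,\alpha}(\overline B_1)\times C^{1,\alpha}(\partial B_1)$. By the inverse function theorem there is a solution with $\|\zeta\|_{C^{2,\alpha}}\lesssim\tau_0$. Then $y+\nabla\zeta$ is a diffeomorphism of $\overline B_1$, and it is the Brenier map from $\mu_w$ to $\lambda$.

We fix $\tau_0$ so small that, for all $w\in\mathcal K$, the inverse map $T$ satisfies $|T(x)-T(x')|\ge\frac12|x-x'|$. Assumption~\ref{ass} holds with $U=V=B_1$ and $\Lambda$ independent of $w$. So Theorem~\ref{thm:main} applies on $B_{1/2}$, uniformly in $w\in\mathcal K$.

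\step{2. The fixed point}
Fix a unit vector $e$, and let $x_k=2^{-k-1}e$ for $k\ge1$. By Lemma~\ref{lem:conv} we can choose $\e_k\le\e_0$, tending to $0$, such that for all $w\in\mathcal K$
\[
S_{\e_k}(x_k)\subset O_k:=B_1\cap B_{2^{-k-5}}(T(x_k)).
\]
The open sets $O_k$ are pairwise disjoint. Let $\ell_k$ correspond to $\e_k$, and write $\psi_k=\psi_{\e_k}(x_k,\cdot)$ and $y_k=T_{\e_k}(x_k)$. By \eqref{eq:final}, the function $(\psi_k/\ell_k)_+$ on $\overline B_1$ is $C$-Lipschitz, bounded by $C\ell_k$, and positive on $\overline B_{4c_0\ell_k}(y_k)$. The constants $C$ and $c_0$ do not depend on $k$ or $w$.

Let $\chi\colon\R\to[0,1]$ be Lipschitz, equal to $0$ on $(-\infty,c_0]$ and to $1$ on $[2c_0,\infty)$. Set
\[
\chi_k(y)=\chi\Big(\frac{e\cdot(y-y_k)}{\ell_k}\Big),\qquad\Gamma(w)=\tau_1\sum_{k\ge1}\chi_k\,(\psi_k/\ell_k)_+^\alpha.
\]
The summands are non-negative, have disjoint supports, and are uniformly bounded in $C^{0,\alpha}$. So $\Gamma$ maps $\mathcal K$ to itself if $\tau_1>0$ is small.

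The map $\Gamma$ is continuous. Indeed, let $w_n\to w$ uniformly and fix $k$. The normalised potentials converge along subsequences to solutions of \eqref{eq:system} for $\mu_w$, and by Theorem~\ref{thm:main}(i) their gradients converge at $x_k$. The function $(\psi_{\e_k})_+$ is unique, and it determines $\nabla u_{\e_k}(x_k)$. Hence each summand converges uniformly. Finally, the $k$-th summand is $O(\ell_k^\alpha)$, so the tails of the sum are uniformly small. By Schauder's theorem $\Gamma$ has a fixed point $w$, and we take $\mu=\mu_w$.

\step{3. Isolating the singular part}
Fix $k$, and write $u,v$ for the potentials at $\e_k$. From now on constants may depend on $k$. Choose $\gamma$ with $1+\alpha<\gamma<\min\{1+\sigma,2\}$. In the final frame at $x_k$, \eqref{eq:final} allows us to apply Lemma~\ref{lem:smoothing} with this $\gamma$ and with density identically $1$. (We may assume that $\e_0$ was chosen small enough for this.) It shows that
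\[
F_0(x,\tau)=\int_{B_1}\theta\big(x\cdot y-\tau-v(y)\big)\dd y
\]
is of class $\cC^{\gamma+s}$ near $(x_k,u(x_k))$. Note that $\gamma+s>1+\sigma$.

For small $h\in\R$ let
\begin{gather*}
f(h)=u(x_k+he)-u(x_k),\qquad g_h(y)=h\,e\cdot y-f(h),\\
\mathrm d\nu=\chi_k\,(\psi_k)_+^\alpha\dd y,\qquad\mathcal J(h)=\int_{B_1}\theta(\psi_k+g_h)\dd\nu.
\end{gather*}
The section at $x_k+he$ lies in $O_k$, where only the $k$-th summand of $w$ is present. So \eqref{eq:system} gives, for some constants $c',c''$,
\begin{equation}\label{eq:J}
\mathcal J(h)=c'-c''F_0\big(x_k+he,u(x_k+he)\big).
\end{equation}

Let $i=\lceil\sigma\rceil\in\{1,2\}$, and suppose that the conclusion of the theorem fails for this $k$. Then $f\in C^{i,\beta}$ near $0$, where either $\sigma\ne1$ and $\sigma-i+1<\beta<1$, or $\sigma=\beta=1$. In the first case we may decrease $\beta$ so that $i+\beta<\gamma+s$; in the second case this inequality already holds. By \eqref{eq:J}, $\mathcal J\in C^{i,\beta}$ near $0$ as well.

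\step{4. Contradiction}
Since $f'(0)=e\cdot y_k$, we have $g_h\ge ch$ on $\supp\nu$ for small $h\ge0$. The gradient of $\psi_k$ does not vanish on its zero set, and $\sigma-i>-1$. Hence $\psi_k^{s-i}\in L^1(\nu)$, and for $h\ge0$ we may differentiate under the integral sign:
\[
\mathcal J^{(i)}(h)=\int\theta^{(i)}(\psi_k+g_h)\big(e\cdot y-f'(h)\big)^i\dd\nu-\mathbf 1_{\{i=2\}}\,f''(h)\int\theta'(\psi_k+g_h)\dd\nu.
\]
If $i=2$, the last integral is Lipschitz in $h\ge0$. Since $f,\mathcal J\in C^{i,\beta}$, we deduce that
\[
\Big|\int\big(\theta^{(i)}(\psi_k+g_h)-\theta^{(i)}(\psi_k)\big)\big(e\cdot(y-y_k)\big)^i\dd\nu\Big|\lesssim h^\beta.
\]
On $(0,\infty)$, $\theta^{(i)}$ is a non-zero multiple of the decreasing function $r^{s-i}$. So the integrand has a fixed sign, and we may restrict the integral to the points $y_k+\varrho e'$ with $|e'|=1$, $e\cdot e'\ge\frac12$ and $\varrho\ge4c_0\ell_k$. At these points $\chi_k=1$. Along each such ray the Lipschitz function $\psi_k$ takes all values in a fixed interval $(0,r_1)$. By the one-dimensional area formula,
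\[
h^\beta\gtrsim\int_0^{r_1}\big(r^{s-i}-(r+ch)^{s-i}\big)r^\alpha\dd r\gtrsim h\int_h^{r_1}r^{\sigma-i-1}\dd r.
\]
As $h\to0$, the right-hand side is of order $h^{\sigma-i+1}$ if $\sigma\ne1$, and of order $h\log(1/h)$ if $\sigma=1$. Both contradict the choice of $\beta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
For $\alpha<1$, the condition $(p-1)(1-\alpha)<1$ is equivalent to $\sigma>1$. If it holds, Theorem~\ref{thm:main}(i) gives the bound. If it fails, then $p>2$ and $\sigma\le1$, and Theorem~\ref{thm:sharp} gives a counterexample. For $\alpha=1$ the condition always holds, and we apply Theorem~\ref{thm:main} with a H\"older exponent sufficiently close to $1$.
\end{proof}

\end{document}
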